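\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[Log minimality via volume forms]{On log minimality of weak K-moduli via logarithmic volume forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Odaka's log minimality theorem for weak K-moduli compactifications of K-trivial varieties. Variations of mixed Hodge structure are replaced by one vector field, the kernel of a logarithmic form. The proof works in every dimension, with no symplectic or Torelli type hypothesis.

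The statement needs one correction: its hypothesis on normal crossing models has to cover the open stratum as well as the boundary. An appendix shows that the theorem is false without any such condition.
\end{abstract}

\maketitle

\section{Introduction}

By a K-trivial variety we mean a connected, reduced, equidimensional proper algebraic space with trivial dualizing sheaf. A \emph{weak K-moduli} compactification, in the sense of Odaka \cite{Od}, completes a moduli space of polarized smooth K-trivial varieties by adding semi-log-canonical (slc) K-trivial ones. Such compactifications are not unique, so one looks for properties that they share. The main result of \cite{Od} is of this kind, and we prove it in the following form.

\begin{Thm}[Log minimality; the precise form is Theorem \ref{main}]
Suppose that, over each open log canonical stratum of a normalized weak K-moduli compactification, the family has a locally trivial simple normal crossing (snc) K-trivial model. Then the compactification is log minimal.
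\end{Thm}

Here the interior counts as a stratum. The printed assumptions of \cite[Theorem 3.2]{Od} ask for models only over the strata in the boundary, although the nefness criterion used there involves the interior too. \emph{Read literally, that statement is false}, as Proposition \ref{counter} shows. Under the printed assumptions alone, we prove that the log canonical divisor is nef on the boundary, and that affine lines through singular fibers in the interior are the only obstruction to log minimality.

We keep the first step of Odaka's proof. The cone theorem of Svaldi \cite{Sva} and Fujino \cite{Fjn}, which builds on work of Lu and Zhang \cite{LZ}, reduces the problem to the isotriviality of snc K-trivial families over $\A^1$. Odaka obtains this from admissible variations of mixed Hodge structure on $H^2$, their canonical extensions and Higgs fields, and the semipositivity theorem of Fujino and Fujisawa. For smooth fibers he appeals to Viehweg and Zuo (see \cite{VZ}). His argument covers surfaces, and good degenerations of symplectic manifolds that satisfy a local Torelli condition. Related hyperbolicity theorems are due to Deng \cite{Deng}, for klt Calabi--Yau pairs, and to Shentu \cite{She}, for families of stable minimal models with snc models. Both use Viehweg--Zuo Higgs sheaves.

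Our isotriviality proof uses none of this. Since $\A^1$ is contractible, Deligne's theory for smooth varieties \cite{Del} extends the logarithmic volume form of each component of a fiber \emph{uniquely} to the corresponding component of the total space. The kernel of the extension is a vector field lifting $d/dt$. Uniqueness forces these fields to agree on the double locus, and their flow trivializes the family. Obtaining a transverse direction from a form that restricts to a volume form is a known device for foliations with trivial canonical class; see Loray, Pereira and Touzet \cite[\S5]{LPT}. That the periods of the volume form control the variation of a klt Calabi--Yau pair is due to Ambro \cite{Amb}. What we add is the uniqueness over $\A^1$ and the gluing that it yields.

We collect preliminaries in \S\ref{prep} and prove the theorem in \S\ref{logmin}. The appendix contains the counterexample and is not needed for the proof. We work over $\C$, and algebraic spaces are separated and of finite type.

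\section{Preparation - Models, strata and logarithmic forms}\label{prep}

\begin{Def}\label{model}
Let $X\to B$ be a flat proper family of slc K-trivial varieties over a variety $B$. An \emph{snc model} of it is a proper morphism $g\colon Y\to X$ of algebraic spaces such that
\begin{enumerate}
\item $g$ is an isomorphism over a dense open subset of $X$;
\item $Y\to B$ is a product analytically locally on $Y$, and its fibers are snc K-trivial varieties.
\end{enumerate}
\end{Def}

This includes the modifications assumed in \cite{Od}. We do not require $Y$ to be projective over $B$, and $g$ may contract components. A smooth family is its own snc model.

\begin{Lem}\label{basechange}
An snc model $g\colon Y\to X$ is an isomorphism over an open subset of $X$ that is dense in every fiber. Hence snc models are preserved by base change.
\end{Lem}

\begin{proof}
Given $b\in B$, choose a smooth connected pointed curve $(C,c)\to(B,b)$ passing through a general point of $B$. Then $g_C$ is an isomorphism over a dense open subset of $X_C$. Let $R$ be the local ring of (an \'etale chart of) $X_C$ at a generic point of $X_c$. As $X_c$ is reduced, $R$ is a discrete valuation ring, uniformized by a local parameter of $C$. The proper morphism $Y_C\times_{X_C}\Spec R\to\Spec R$ is therefore flat, because $Y_C$ is flat over $C$. It is generically an isomorphism, hence an isomorphism. So $g_b$ is an isomorphism over the generic points of $X_b$. Since $X$ and $Y$ are flat over $B$, the same holds for $g$ over a neighborhood of these points.
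\end{proof}

A \emph{stratum} of a log canonical (lc) pair $(S,\Delta)$ is an lc center or $S$ itself. For a stratum $T$, let $T^o$ be the complement in $T$ of the lc centers strictly contained in $T$.

\begin{Thm}[{\cite[Theorems 1.1, 1.2]{Sva}, \cite[Theorems 1.5, 1.6]{Fjn}}]\label{cone}
Let $(S,\Delta)$ be a projective lc pair.
\begin{enumerate}
\item If $K_S+\Delta$ is not nef, there is a $(K_S+\Delta)$-negative extremal ray. Every such ray is spanned by the closure of the image of a non-constant morphism $\A^1\to T^o$, for some stratum $T$.
\item If $K_S+\Delta$ is not nef on the non-klt locus, there is a non-constant morphism $\A^1\to T^o$ for some stratum $T\neq S$.
\end{enumerate}
\end{Thm}

For a smooth algebraic space $U$, put
\[
L^p(U)=H^0\bigl(\overline U,\Omega^p_{\overline U}(\log\partial U)\bigr),
\]
where $\overline U$ is a smooth compactification with snc boundary $\partial U$. This space does not depend on $\overline U$, is contravariant in $U$, and is unchanged by proper birational morphisms (cf.\ \cite[Chapter 11]{Iit}).

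We use the following results of Deligne for smooth varieties \cite[2.3.5, 3.2.5, 3.2.13, 3.2.14]{Del}. The forms in $L^p(U)$ are closed, and taking cohomology classes identifies $L^p(U)$ with $F^pH^p(U,\C)$. Moreover, pull-back by a morphism $j$ is strict, that is, $j^*(F^p)=F^p\cap\operatorname{im}j^*$.

\begin{Lem}\label{deligne}
Let $j\colon V\to U$ be a morphism of connected smooth algebraic spaces that is a homotopy equivalence. Then $j^*\colon L^p(U)\to L^p(V)$ is bijective.
\end{Lem}

\begin{proof}
For varieties this is immediate from the above. In general, Chow's lemma and resolution give smooth varieties $U',V'$, a proper birational morphism $U'\to U$, a dominant morphism $V'\to V$, and a lift $j'\colon V'\to U'$ of $j$. The space $L^p(U)=L^p(U')$ injects into $H^p(U',\C)$, hence into $H^p(U,\C)$. So $j^*$ is injective on it.

Let $\sigma\in L^p(V)$, and let $\sigma'$ be its pull-back to $V'$. The class of $\sigma$ comes from $U$, so that of $\sigma'$ comes from $U'$. By strictness, $\sigma'=j'^*\eta$ for some $\eta\in L^p(U')=L^p(U)$. As $V'$ dominates $V$, we get $\sigma=j^*\eta$.
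\end{proof}

\section{Log minimality via vector fields}\label{logmin}

\subsection{Statements}

\subsubsection{Notation and assumptions}

\begin{itemize}
\item[(A1)] $S$ is a klt projective variety and $\Delta$ is a reduced divisor with $(S,\Delta)$ lc. Thus the non-klt locus is $\Delta$, and $S^o=S\setminus\Delta$. A finite group $G$ acts on $(S,\Delta)$.
\item[(A2)] $\pi\colon\X\to S$ is a flat proper morphism from an algebraic space, whose fibers are slc K-trivial varieties of dimension $n$.
\item[(A3)] Each isomorphism class occurs as a fiber over only finitely many closed points of $S$.
\item[(A4)] For each stratum $T\neq S$, the family has an snc model over $T^o$.
\end{itemize}

Let $q\colon S\to\overline M=S/G$ be the quotient and $\Delta_M$ the reduced image of $\Delta$. Put $D=\sum(1-1/m_i)D_i$, where the $D_i$ are the branch divisors of $q$ not contained in $\Delta_M$ and the $m_i$ are their ramification indices.

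These conditions follow from those of \cite[\S3.1.1]{Od}. For (A3), note that there $S$ is the normalization of a space over which two fibers are isomorphic only if they lie over the same $G$-orbit.

\begin{Thm}[Log minimality]\label{main}
Assume \textup{(A1)--(A4)}, with $n$ arbitrary.
\begin{enumerate}
\item\label{m1} The divisor $K_S+\Delta$ is nef on $\Delta$. Every $(K_S+\Delta)$-negative extremal ray is spanned by the closure of the image of a morphism $\A^1\to S^o$ along which $\pi$ has a singular fiber.
\item\label{m2} Suppose that \textup{(A4)} also holds for $T=S$, or that every morphism $\A^1\to S^o$ is constant. Then $K_S+\Delta$ is nef. Equivalently, $K_{\overline M}+D+\Delta_M$ is nef, and $(\overline M,D+\Delta_M)$ is a log canonical minimal model.
\end{enumerate}
\end{Thm}

\begin{Rem}
The first alternative in \eqref{m2} holds if $\pi$ is smooth over $S^o$, or has a simultaneous crepant resolution there. The second holds, by Liouville's theorem, if the universal cover of $S^o$ is a bounded domain. This covers locally Hermitian symmetric varieties of neat level, whatever the singularities of the fibers.
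\end{Rem}

\subsection{Kernels of logarithmic forms}

The next theorem contains the K-trivial cases of \cite[Theorem 3.6]{Od}. We write $t$ for the coordinate on $\A^1$. A vector field on a singular space means a $\C$-derivation of its structure sheaf.

\begin{Thm}\label{isotrivial}
Let $X\to\A^1$ be a flat proper family of slc K-trivial varieties of dimension $n$, with an snc model $g\colon Y\to X$.
\begin{enumerate}
\item\label{i1} There is a vector field $v$ on $Y$ with $v(t)=1$, and all fibers of $Y$ are isomorphic.
\item\label{i2} All but finitely many fibers of $X$ are isomorphic.
\end{enumerate}
\end{Thm}

We begin with a single smooth piece of $Y$.

\begin{Lem}\label{field}
Let $Z\to\A^1$ be smooth and proper of relative dimension $d$, with $Z$ connected. Let $E\subset Z$ be an snc divisor, possibly empty, whose strata are smooth over $\A^1$. Assume that $K_{Z_a}+E_a\sim0$ for all $a\in\C$. Then:
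\begin{enumerate}
\item $L^d(Z\setminus E)$ is spanned by one form $\sigma$, and $dt\wedge\sigma$ generates $\omega_Z(E)$ at every point.
\item There is exactly one vector field $v_Z$ on $Z$ with
\begin{equation}\label{kernel}
v_Z(t)=1,\qquad \iota_{v_Z}\sigma=0.
\end{equation}
It is tangent to every component of $E$.
\end{enumerate}
\end{Lem}

\begin{proof}
By Ehresmann's theorem for pairs, $(Z,E)$ is a differentiable fiber bundle over the contractible base $\C$. So $Z_a$ is connected, and $Z_a\setminus E_a\hookrightarrow Z\setminus E$ is a homotopy equivalence. By Lemma \ref{deligne}, the restriction
\[
L^d(Z\setminus E)\longrightarrow H^0\bigl(Z_a,\omega_{Z_a}(E_a)\bigr)\cong\C
\]
is bijective for every $a$. A generator $\sigma$ of the left side is a section of $\Omega_Z^d(\log E)$. On each fiber it restricts to a non-zero section of a trivial line bundle, which therefore vanishes nowhere. This proves (1).

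Contraction with $dt\wedge\sigma$ is thus an isomorphism $T_Z(-\log E)\to\Omega^d_Z(\log E)$. Define the section $v_Z$ of $T_Z(-\log E)$ by
\begin{equation}\label{define}
\iota_{v_Z}(dt\wedge\sigma)=\sigma.
\end{equation}
Contracting once more gives $\iota_{v_Z}\sigma=0$. Then \eqref{define} reads $v_Z(t)\sigma=\sigma$, so \eqref{kernel} holds. Conversely, \eqref{kernel} implies \eqref{define}, which determines the field on the dense open set $Z\setminus E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{isotrivial}]
\eqref{i1} Analytically locally, $Y$ is given by $x_0\cdots x_r=0$ in coordinates $(x_0,\dots,x_n,t)$. So its normalization is smooth and proper over $\A^1$, and restricts to the normalization of each fiber. Since $\C$ is simply connected, each connected component $Y_i$ of the normalization has connected fibers. These are components of the snc fibers of $Y$, so $Y_i$ embeds in $Y$. Thus $Y=\bigcup Y_i$ is snc, and all intersections of its components are smooth over $\A^1$.

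By adjunction, Lemma \ref{field} applies to each $Y_i$, with the divisor cut out by the other components. It gives a form $\sigma_i$ and a vector field $v_i$. The lemma also applies to each connected component $W$ of $Y_i\cap Y_j$, with the divisor $E_W$ cut out by the $Y_k$ for $k\ne i,j$. We claim that
\[
v_i|_W=v_W.
\]

Put $\rho=\Res_W\sigma_i$. Taking this residue on an snc compactification containing $Y_i$ shows that $\rho\in L^{n-1}(W\setminus E_W)$. It is non-zero, because $dt\wedge\sigma_i$ has a pole along $W$. So $\rho$ spans that space. Near a general point of $W=\{x=0\}$, write $\sigma_i=\frac{dx}{x}\wedge\alpha+\beta$ with $\alpha,\beta$ holomorphic, so that $\rho=\alpha|_W$. Then
\[
0=\iota_{v_i}\sigma_i=-\frac{dx}{x}\wedge\iota_{v_i}\alpha+\Bigl(\frac{v_i(x)}{x}\,\alpha+\iota_{v_i}\beta\Bigr).
\]
The bracket is holomorphic, since $v_i$ is tangent to $W$. Taking residues gives $\iota_{v_i|_W}\rho=0$. As $v_i|_W(t)=1$, the claim follows from the uniqueness in Lemma \ref{field}.

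In the same way $v_j|_W=v_W$. Hence the derivation $(v_i)_i$ preserves
\[
\OO_Y=\ker\Bigl(\bigoplus_i\OO_{Y_i}\to\bigoplus_{i<j}\OO_{Y_i\cap Y_j}\Bigr),
\]
and defines a vector field $v$ on $Y$ with $v(t)=1$.

A holomorphic vector field on a complex space has a local flow \cite{Kaup}. By properness, the flow of $v$ maps the fiber over $a$ biholomorphically onto the fiber over $a+s$ for small $s$. The base is connected, so all fibers are biholomorphic, hence isomorphic by GAGA.

\eqref{i2} We restrict everything to a dense open subset $C\subset\A^1$, which we shrink as needed. The canonical sheaves $\omega_X$ and $\omega_Y$ restrict to those of the general fibers, which are trivial. So we may assume that both are trivial. The trace map $g_*\omega_Y\to\omega_X$ of duality theory \cite{Stacks} then becomes an $\OO_X$-linear map
\[
\tau\colon g_*\OO_Y\to\OO_X,
\]
which is an isomorphism wherever $g$ is. In particular $\tau(1)\neq0$. This function comes from $C$, since the fibers are proper, reduced and connected. After removing its zeros and dividing by it, we have $\tau(1)=1$.

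Put $w(h)=\tau\bigl(v(g^*h)\bigr)$ for $h\in\OO_X$. Since $\tau$ is $\OO_X$-linear, $w$ is a derivation of $\OO_X$, and $w(t)=\tau(1)=1$. As in \eqref{i1}, its flow shows that all fibers over $C$ are isomorphic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\varphi\colon\A^1\to S$ be a morphism such that $\varphi^*\X$ has an snc model. By Theorem \ref{isotrivial}, the fibers of $\varphi^*\X$ fall into finitely many isomorphism classes. By (A3), the image of $\varphi$ is finite, so $\varphi$ is constant.

This applies whenever $\varphi^*\X$ is smooth over $\A^1$. By Lemma \ref{basechange}, it also applies to every morphism $\A^1\to T^o$, provided that the family has an snc model over $T^o$. Theorem \ref{cone} now gives \eqref{m1}, and the nefness of $K_S+\Delta$ in \eqref{m2}.

Finally, the Hurwitz formula gives $K_S+\Delta=q^*(K_{\overline M}+D+\Delta_M)$. As $q$ is finite and surjective, one of these two log canonical divisors is nef exactly when the other is. The same holds for log canonicity of the two pairs \cite[Proposition 5.20]{KM}.
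\end{proof}

\begin{Rem}
Over $\C^*$ the uniqueness in Lemma \ref{field} can fail, because a logarithmic form $\frac{dt}{t}\wedge\alpha$ restricts to zero on every fiber. This is consistent with the fact that the gluing parameters of snc K-trivial varieties can vary in algebraic tori.
\end{Rem}

\appendix
\section{Necessity of a condition on the interior}

Pencils with nodal members are a familiar obstruction to hyperbolicity (see, for instance, the introduction of \cite{She}). We check that a variant satisfies all the assumptions listed in \cite[\S3.1.1]{Od}.

\begin{Prop}\label{counter}
For very general quartic forms $F_0,F_1$ in $x_0,\dots,x_3$, the equation
\[
F(t):=F_0+tF_1+t^2x_0x_1x_2x_3=0
\]
defines a flat projective family over $\PP^1$ with pairwise non-isomorphic fibers. The fibers over $\A^1$ are K3 surfaces with at most one node, and the fiber over $\infty$ is snc and K-trivial.
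\end{Prop}

Take $S=\PP^1$, $\Delta=\{\infty\}$ and $G=\{1\}$. Then $n=2$, the family is polarized, and its interior fibers have canonical singularities. The only lc center is $\infty$, and the fiber there is its own snc model. However, $\deg(K_S+\Delta)=-1$.

\begin{proof}
Let $V\cong\C^{35}$ be the space of quartic forms. Let $U\subset V$ be the open set of forms $F$ whose surface $X_F$ is smooth or has a single node as its only singularity. The discriminant is an irreducible hypersurface whose general point lies in $U$, so $\dim(V\setminus U)\le33$. Hence the pairs $(F_0,F_1)\in V^2$ with $F(t)\notin U$ for some $t\in\C$ form a set of dimension at most $33+35+1=69$.

Let $R\subset U^2$ be the set of $(F,F')$ with $X_F\cong X_{F'}$ as abstract surfaces. It is the image of an Isom scheme, so it is a countable union of constructible sets. The Picard group of $X_F$ is countable, and a quartic surface is embedded by a complete linear system. So, for fixed $F$, the possible $F'$ form countably many $\mathrm{GL}_4$-orbits. Each constructible piece of $R$ therefore has dimension at most $35+16=51$.

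For $t\ne t'$, the map $(F_0,F_1)\mapsto(F(t),F(t'))$ is an affine automorphism of $V^2$. Thus the pairs with $(F(t),F(t'))\in R$ for some $t\neq t'$ lie in countably many subvarieties of dimension at most $53$.

Since $\dim V^2=70$, a very general pair avoids both bad sets. The fiber over $\infty$ is the tetrahedron $x_0x_1x_2x_3=0$. It is snc and K-trivial, and it is the only reducible fiber.
\end{proof}

\begin{Rem}
This family is not versal, but versality is neither listed in \cite[\S3.1.1]{Od} nor used in the proof there. The same negativity occurs on the full moduli stack of quartic K3 surfaces with canonical singularities. The canonical bundle of its open substack $[\PP(U)/\mathrm{PGL}_4]$ pulls back to $\OO(-35)$ on $\PP(U)\subset\PP^{34}$, and $\PP(U)$ contains complete lines. We do not claim that this stack has a presentation $[S^o/G]$ with $G$ finite.
\end{Rem}

\begin{thebibliography}{Stacks}

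\bibitem[Amb]{Amb} F.~Ambro, \emph{The moduli b-divisor of an lc-trivial fibration}, Compos. Math. \textbf{141} (2005), 385--403.

\bibitem[Del]{Del} P.~Deligne, \emph{Th\'eorie de Hodge II}, Publ. Math. IH\'ES \textbf{40} (1971), 5--57.

\bibitem[Deng]{Deng} Y.~Deng, \emph{Hyperbolicity of bases of log Calabi--Yau families}, arXiv:1901.04423.

\bibitem[Fjn]{Fjn} O.~Fujino, \emph{Cone theorem and Mori hyperbolicity}, J. Differential Geom. \textbf{129} (2025); arXiv:2102.11986.

\bibitem[Iit]{Iit} S.~Iitaka, \emph{Algebraic geometry}, Graduate Texts in Math. \textbf{76}, Springer, 1982.

\bibitem[Kaup]{Kaup} W.~Kaup, \emph{Infinitesimale Transformationsgruppen komplexer R\"aume}, Math. Ann. \textbf{160} (1965), 72--92.

\bibitem[KM]{KM} J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Tracts in Math. \textbf{134}, 1998.

\bibitem[LPT]{LPT} F.~Loray, J.~V.~Pereira and F.~Touzet, \emph{Singular foliations with trivial canonical class}, Invent. Math. \textbf{213} (2018), 1327--1380.

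\bibitem[LZ]{LZ} S.~Lu and D.-Q.~Zhang, \emph{Positivity criteria for log canonical divisors and hyperbolicity}, J. Reine Angew. Math. \textbf{726} (2017), 173--186.

\bibitem[Od]{Od} Y.~Odaka, \emph{On log minimality of weak K-moduli compactifications of Calabi--Yau varieties}, arXiv:2108.03832.

\bibitem[She]{She} J.~Shentu, \emph{Stratified hyperbolicity of the moduli stack of stable minimal models, I}, arXiv:2506.17537.

\bibitem[Stacks]{Stacks} \emph{The Stacks Project}, chapter ``Duality for Spaces''.

\bibitem[Sva]{Sva} R.~Svaldi, \emph{Hyperbolicity for log canonical pairs and the cone theorem}, Selecta Math. \textbf{25} (2019); arXiv:1410.2529.

\bibitem[VZ]{VZ} E.~Viehweg and K.~Zuo, \emph{Base spaces of non-isotrivial families of smooth minimal models}, in: Complex geometry (G\"ottingen, 2000), Springer, 2002, 279--328.

\end{thebibliography}

\end{document}
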